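\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Threshold dynamics with asymmetric kernels]{Universality of the threshold dynamics of asymmetric nonlocal diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy problem for
\[
u_t=d\Big[\int_\R J(x-y)u(t,y)\,dy-u\Big]+f(u),\qquad t>0,\ x\in\R,
\]
with a fixed bistable nonlinearity, such as $f(u)=u(u-\theta)(1-u)$ with $0<\theta<1/2$, and a fixed $d>\max f'$. For local diffusion, and for smooth even kernels that decrease with distance, a solution on the borderline between vanishing and spreading is known to converge to a stationary state. We prove that kernels with arbitrarily small asymmetry can produce any finite-dimensional dynamics on this borderline. Up to a small $C^1$ error and a change of time scale, every inward pointing vector field on a bounded domain of any dimension is realized by localized solutions, for an open set of kernels. These solutions attract all nearby threshold solutions, and also the unique threshold solution of the family $u_0=\lambda\one_{[-1,1]}$. Thus threshold solutions can be periodic or chaotic modulo translation. We also find equations whose threshold solutions with compactly supported data can follow every sufficiently slow path on the line.
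\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Kanel' \cite{Ka} and Aronson and Weinberger \cite{AW} that a population governed by
\begin{equation}\label{local}
u_t=du_{xx}+f(u),\qquad t>0,\ x\in\R,
\end{equation}
and subject to a strong Allee effect can invade only if it is initially large enough. We describe this effect by the condition
\[
{\bf (f_B):}\quad
\begin{cases}
f\in C^\infty([0,\infty)),\ f(0)=f(\theta)=f(1)=0 \text{ for some } \theta\in(0,1),\ f'(0)<0,\\
f<0 \text{ in } (0,\theta)\cup(1,\infty),\ f>0 \text{ in } (\theta,1),\ \int_0^1f(u)\,du>0,\\
(f(u)/u)' \text{ has exactly one zero in } (0,1).
\end{cases}
\]
The standard example is $f(u)=u(u-\theta)(1-u)$ with $0<\theta<1/2$. Zlato\v s \cite{Z} and Du and Matano \cite{DM} determined what happens between extinction and invasion for \eqref{local}. Along an increasing family of compactly supported initial functions, the two are separated by a single parameter value, at which the solution converges to a stationary ground state.

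When long-range dispersal matters, \eqref{local} is usually replaced by
\begin{equation}\label{cau}
\begin{cases}
u_t=d\,[J*u-u]+f(u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
with a kernel satisfying
\[
{\bf (J):}\qquad J\in C(\R)\cap L^\infty(\R),\quad J\ge0,\quad J(0)>0,\quad \int_\R J(x)\,dx=1.
\]
We always assume
\begin{equation}\label{d}
d>\max_{[0,1]}f'.
\end{equation}
This excludes the discontinuous stationary solutions responsible for pinning \cite{BFRW,BCFF}. For the cubic it holds whenever $d\ge1/3$.

Threshold phenomena for \eqref{cau} were studied in \cite{ADK,BCFF,ZLY}. The most complete result we know is due to Hu \cite{Hu}, who proved the analogue of the Du--Matano theorem for analytic $f$ and for sufficiently regular even kernels that are nonincreasing in $|x|$ and have finite variance. In that setting every solution with compactly supported $0\le u_0\le1$ vanishes, spreads, or converges to one stationary solution. For any even kernel, \eqref{cau} is a gradient flow in $L^2(\R)$, so a solution that stays bounded in $L^2\cap L^\infty$ satisfies $u_t\to0$.

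For asymmetric kernels much less is known. With a KPP nonlinearity, Du, Fang and Ni \cite{DFN} determined the propagation dynamics under ${\bf (J)}$ alone, from the limit of the principal eigenvalue on growing intervals; see \cite{GLL} for higher dimensions. Bistable fronts were treated by Chen \cite{C97}. In these results the asymmetry changes the speeds, while the qualitative picture remains that of \eqref{local}. One may therefore ask whether the threshold theory extends in the same way, with a travelling pulse in place of the ground state. We show that it does not, and that no short list of limiting states can take the place of the ground state.

Let $\X=L^2(\R)\cap L^\infty(\R)$ with norm $\|\cdot\|=\|\cdot\|_2+\|\cdot\|_\infty$, and let $\X_0=\X\cap C_0(\R)$. A solution \emph{vanishes} if $\|u(t,\cdot)\|_\infty\to0$. It \emph{spreads} if $u\to1$ uniformly for $|x|\le ct$, for some $c>0$. The dynamics to be realized is given by a pair $(Y,V)$ satisfying
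\[
{\bf (H):}\quad
\begin{cases}
\Omega\subset\R^m \text{ is a bounded domain with smooth boundary, } m\ge1,\\
Y\in C^1(\overline\Omega;\R^m) \text{ points strictly into $\Omega$ on $\partial\Omega$, and } V\in C^1(\overline\Omega).
\end{cases}
\]
We say that \eqref{cau} \emph{realizes $(Y,V)$ with accuracy $\varepsilon_0$} if there are $\delta>0$, a pair $(\tilde Y,\tilde V)$ satisfying ${\bf (H)}$ within $C^1$ distance $\varepsilon_0$ of $(Y,V)$, and a map $\Phi:\overline\Omega\to\X_0$ such that:
\begin{itemize}
\item $\max_\R\Phi(z)>\theta$, and $(\xi,z)\mapsto\Phi(z)(\cdot-\xi)$ is an injective $C^1$ immersion of $\R\times\overline\Omega$ into $\X_0$;
\item $\Phi(z(t))(x-\xi(t))$ solves the equation in \eqref{cau} whenever
\begin{equation}\label{ode}
z'=\delta\tilde Y(z),\qquad \xi'=\delta\tilde V(z).
\end{equation}
\end{itemize}
Thus $z$ is the shape of a localized population and $\xi$ is its position. We then call $u$ a \emph{transition solution} if, for some solution of \eqref{ode} defined for large $t$,
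\begin{equation}\label{trans}
\|u(t,\cdot)-\Phi(z(t))(\cdot-\xi(t))\|\to0\quad\text{exponentially as } t\to\infty.
\end{equation}
A set of kernels is called \emph{open} if it is open for the $L^1$ distance among the kernels satisfying ${\bf (J)}$. Every nonempty open set contains smooth compactly supported kernels.

\begin{theorem}\label{th1}
Suppose that ${\bf (f_B)}$, \eqref{d} and ${\bf (H)}$ hold, and let $\varepsilon_0>0$. There is a nonempty open set $\mathcal J$ of kernels, all satisfying $\int_\R|J(x)-J(-x)|\,dx<\varepsilon_0$, for which \eqref{cau} realizes $(Y,V)$ with accuracy $\varepsilon_0$. Moreover, for each $J\in\mathcal J$ there is $\lambda^*\in(0,1)$ such that the solution with $u_0=\lambda\one_{[-1,1]}$
\[
\begin{cases}
\text{vanishes} & \text{if } 0<\lambda<\lambda^*,\\
\text{is a transition solution} & \text{if } \lambda=\lambda^*,\\
\text{spreads} & \text{if } \lambda>\lambda^*.
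\end{cases}
\]
\end{theorem}

The proof rests on the following description of all solutions that start near the invariant manifold.

\begin{theorem}\label{th2}
The set $\mathcal J$ can be chosen so that, for each $J\in\mathcal J$, the set $\{\Phi(z)(\cdot-\xi):z\in\Omega,\ \xi\in\R\}$ has an open neighbourhood $\mathcal O\subset\X$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] If $0\le u_0\in\mathcal O$, then $u$ vanishes, spreads, or is a transition solution. The first two alternatives are open conditions on $u_0$.
\item[{\rm (2)}] Let $0\le u_0\in\mathcal O$ give a transition solution, and let $0\le v_0\in\X$, $v_0\ne u_0$. The solution starting from $v_0$ spreads if $v_0\ge u_0$ and vanishes if $v_0\le u_0$.
\item[{\rm (3)}] For every solution of \eqref{ode} with $z(t)\in\Omega$ for all $t\in\R$, we have $\Phi(z(t))>0$, and \eqref{trans} holds for some continuous, compactly supported $u_0\ge0$ in $\mathcal O$.
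\end{enumerate}
\end{theorem}

If $Y$ has no zero in $\overline\Omega$ and $\varepsilon_0$ is small, then $z(t)$ has no limit. By injectivity, the threshold solution in Theorem \ref{th1} then approaches no fixed profile, however it is translated. If $\Omega$ is an annulus attracted to a hyperbolic cycle, it converges to a travelling breather. Hyperbolic attractors are structurally stable \cite{KH}, so each of them occurs as an attractor for the threshold dynamics. By Theorem \ref{th2}(3), all its orbits, including the dense ones, are reached from compactly supported data.

Threshold solutions need not have an asymptotic speed either.

\begin{theorem}\label{th3}
Suppose that ${\bf (f_B)}$ and \eqref{d} hold. For every kernel in a nonempty open set there is $c_0>0$ with the following property. Given any $x_*:[0,\infty)\to\R$ with Lipschitz constant at most $c_0$, there are $C>0$ and a continuous, compactly supported $u_0\ge0$ such that
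\[
\emptyset\ne\{x:u(t,x)\ge\theta\}\subset[x_*(t)-C,\ x_*(t)+C]\quad\text{for all large } t.
\]
\end{theorem}

Smale \cite{Sm} discovered that a monotone system of ordinary differential equations can carry arbitrary dynamics on an unordered hypersurface. Realization results for parabolic equations were obtained by Fiedler and Pol\'a\v cik \cite{FP} using a spatially inhomogeneous nonlocal term, by Dancer and Pol\'a\v cik \cite{DP} using gradient-dependent nonlinearities on specially chosen domains, and by Vakulenko \cite{Va} for systems. Chaotic fronts of systems are studied in \cite{CHR}. In the present results the equation is scalar, one-dimensional, translation invariant and order preserving. The nonlinearity and the dispersal rate are given, and only the probability density $J$ is chosen.

Our kernels have three ranges. A part of very long range acts on a localized population as extra mortality, which is tuned so that the part of short range supports standing layers. A weak part of intermediate range moves these layers. If this part is constant, the total length of the occupied patches is the only unstable quantity, and every other displacement of the layers is neutral. We place the layers so that their mutual distances are all different. The action of each layer on each other layer can then be adjusted independently, and this suffices to prescribe the motion in the neutral directions. The resulting kernels are not monotone on the half-lines, and we do not know whether the theorems hold for unimodal kernels.

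Several tools are borrowed. The interface system of Section 2 is of the type introduced by Amari \cite{Am}. The use of layer positions as coordinates goes back to Carr and Pego \cite{CP} and Fusco and Hale \cite{FH}. Lemma \ref{cm} is proved by the Lyapunov--Perron method (see \cite{Van}). The barriers in Section 5.3 are modelled on \cite{C92,AHM} and \cite{FM}.

Section 2 solves the realization problem for the interface system. Section 3 constructs the kernels and reduces \eqref{cau} to that system, and Section 4 constructs the invariant manifold. The three theorems are proved in Section 5.

\section{On the interface system}

By approximation in $C^1(\overline\Omega)$, we may assume that $Y$ and $V$ are polynomials of degree at most $D$, where $D\ge1$. Put $n=2(D+1)^m\ge4$. Let $\one=(1,\dots,1)$ and $s=(s_i)$ with $s_i=(-1)^i$. For $y\in\R^n$ with $y_1<\dots<y_n$, write
\[
S(y)=[y_1,y_2]\cup\dots\cup[y_{n-1},y_n].
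\]
Given $k\in C_c^\infty(\R)$ and $\mu>0$, the interface system is $y'=H(y)$, where, with $\Theta(x)=\int_0^xk$,
\begin{equation}\label{H}
H_i(y)=s_i\Big[\int_{S(y)}k(y_i-x)\,dx-\mu\Big]=s_i\Big[-\sum_js_j\Theta(y_i-y_j)-\mu\Big].
\end{equation}

Let $v_1,\dots,v_n$ list each point of $\{0,\dots,D\}^m$ twice, with $v_{2j-1}=v_{2j}$.

\begin{lemma}\label{ridge}
Fix $i$. Every polynomial on $\R^m$ of degree at most $D$ can be written as $\sum_{j\ne i}G_{ij}((v_i-v_j)\cdot z)$, where the $G_{ij}$ are polynomials in one variable.
\end{lemma}

\begin{proof}
Constants have this form. Let $1\le e\le D$, and let $\Lambda$ be a linear functional on the homogeneous polynomials of degree $e$ that annihilates every $((v_i-v_j)\cdot z)^e$. The polynomial $v\mapsto\Lambda[((v_i-v)\cdot z)^e]$ has degree at most $D$ and vanishes on $\{0,\dots,D\}^m$, so it vanishes identically. The $e$-th powers of linear forms span the homogeneous polynomials of degree $e$. Hence $\Lambda=0$.
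\end{proof}

Set $\iota z=(v_i\cdot z)_{i=1}^n$ and $E=\R\one\oplus\iota\R^m$, and let $P$ be the orthogonal projection onto $E$. Then $s\perp E$. Let $E'=(E\oplus\R s)^\perp$. Choose $R>2$ so that all components of $\iota z+\sigma s+r$ have modulus less than $R/2$ when $z\in\overline\Omega$, $|\sigma|\le1$ and $|r|\le1$. Define
\[
p_i=10R\,2^i,\qquad \mu=s\cdot p,\qquad L=10p_n,\qquad \mathcal T_\rho=\{q\in\R^n:\max_{i,j}|q_i-q_j|\le\rho\}.
\]
The differences $p_i-p_j$, $i\ne j$, are distinct nonzero multiples of $20R$. Throughout the paper we write $y=p+q$ and use the linear coordinates
\begin{equation}\label{coord}
q=L\xi\one+\iota z+\sigma s+r,\qquad \xi,\sigma\in\R,\quad z\in\R^m,\quad r\in E'.
\end{equation}
We also fix $z^0\in\Omega$ and put $y^0=p+\iota z^0$.

\begin{proposition}\label{design}
There are $\eta\in(0,1)$, $\eta_1>0$ and a polynomial map $G:\R^n\to\R^n$, depending only on the differences $q_i-q_j$ and satisfying
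\begin{equation}\label{G}
G(L\xi\one+\iota z)=LV(z)\one+\iota Y(z),
\end{equation}
such that for every small $\kappa>0$ some nonnegative $k\in C_c^\infty(\R)$ has the following properties.
\begin{enumerate}
\item[{\rm (1)}] $H(p+q)=Mq+\kappa G(q)$ for $q\in\mathcal T_{3R}$, where $Mq=(n-\eta)\sigma s-\eta r$.
\item[{\rm (2)}] Let $h=k*\one_{[-L,L]}$ and $|\sigma|\le1/2$. Then $h_\sigma:=h-2L-\eta_1(2-\sigma)$ is positive in the interior of $S=S(y^0+\sigma s)$ and negative outside $S$, and
\[
|h_\sigma(x)|\ge\eta_1\min\{1/2,\ \operatorname{dist}(x,\partial S)\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{ridge} to $LV+v_i\cdot Y$ and put $G_i(q)=\sum_{j\ne i}G_{ij}(q_i-q_j)$. This gives \eqref{G}. Choose $\chi\in C_c^\infty((-4R,4R))$ equal to $1$ on $[-3R,3R]$, and set
\[
\Gamma_{ij}(x)=-\eta P_{ij}x+\kappa G_{ij}(x),\qquad
\Theta_1(x)=-\sum_{i\ne j}s_is_j\,(\chi\Gamma_{ij})(x-p_i+p_j).
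\]
The terms of $\Theta_1$ have disjoint supports in $(-2p_n,2p_n)\setminus\{0\}$.

Choose a nonnegative $\psi\in C_c^\infty((0,2p_n))$ with $\psi(x)=2+s_i(y_i^0-x)$ for $|x-y_i^0|\le1$, with $\psi\ge3$ on the rest of $S(y^0)$, and with $\psi\le1$ elsewhere. Choose $k_0\in C_c^\infty(\R)$ with $0\le k_0\le1$ and $k_0=1$ on $[-2L,2L]$. Define $k=\Theta'$, where
\[
\Theta(x)=\int_0^xk_0+\eta_1\psi(x-L)+\Theta_1(x).
\]
Fix $\eta_1$ with $\eta_1|\psi'|\le1$. Then fix $\eta$ so small that $|\Theta_1'|\le1$ and $|\Theta_1|\le\eta_1$ for all small $\kappa$. Since $\psi(\cdot-L)$ and $\Theta_1$ have disjoint supports in $[-2L,2L]$, we have $k\ge0$.

For $q\in\mathcal T_{3R}$, formula \eqref{H} and the identities $s\cdot\one=0$, $P\one=\one$ give
\[
H_i(p+q)=s_i\,(s\cdot q)+\sum_{j\ne i}\Gamma_{ij}(q_i-q_j)
=n\sigma s_i-\eta(q-Pq)_i+\kappa G_i(q).
\]
This is (1). Finally, $h(x)=\Theta(x+L)-\Theta(x-L)$ equals $2L+\eta_1\psi(x)$ on $[0,2p_n]$ and is at most $2L+\eta_1$ elsewhere. This gives (2).
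\end{proof}

By \eqref{G} and ${\bf (H)}$, we can fix $\sigma_0\in(0,1)$ such that the $z$-component of $G(q)$ points strictly into $\Omega$ whenever $z\in\partial\Omega$ and $|\sigma|,|r|\le\sigma_0$. Note that $\eta$, $G$ and $\sigma_0$ do not depend on $\kappa$.

\section{On the reduction to the interface system}

\subsection{The layer and the kernel}

Extend $f$ smoothly to $\R$ with $f>0$ on $(-\infty,0)$. Let $F(u)=\int_0^uf$. The function $2F(u)/u^2$ attains its maximum $d_*>0$ over $(0,1]$ at some $b\in(\theta,1)$. Put
\[
f_*(u)=f(u)-d_*u,\quad F_*(u)=\int_0^uf_*,\quad d_0=d-d_*,\quad g(u)=du-f(u)=d_0u-f_*(u).
\]
Then $f_*(b)=F_*(b)=0$, so $f_*$ has another zero $a\in(0,b)$. By the last line of ${\bf (f_B)}$, these are its only positive zeros, and
\[
f_*'(0)<0,\qquad f_*'(a)>0,\qquad f_*'(b)<0,\qquad F_*<0\text{ in }(0,b).
\]
By \eqref{d}, $g'>0$ on $[0,1]$ and $d_0=g(b)/b>0$. Let $K_0(x)=\frac{d_0}2e^{-|x|}$, and denote the inner product of $L^2(\R)$ by $\langle\cdot,\cdot\rangle$.

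\begin{lemma}\label{layer}
There is a unique continuous $U:\R\to(0,b)$ with
\[
K_0*U=g(U),\qquad U(-\infty)=0,\quad U(0)=b/2,\quad U(\infty)=b.
\]
It is smooth, $U'>0$, and $U$ and all its derivatives converge exponentially at $\pm\infty$. For $\varphi\in L^2(\R)$ we have $\langle K_0*\varphi-g'(U)\varphi,\varphi\rangle\le0$, with equality only for multiples of $U'$.
\end{lemma}

\begin{proof}
For bounded $U$, the equation is equivalent to $g(U)''=g(U)-d_0U=-f_*(U)$. With the stated limits, this integrates to
\[
g'(U)U'=\sqrt{f_*(U)^2-2d_0F_*(U)}.
\]
The right side is a smooth function of $U\in[0,b]$, positive inside and with simple zeros at the ends. This proves the assertions about $U$. Since $K_0*U'=g'(U)U'$, the quadratic form equals
\[
-\frac12\iint K_0(x-x')U'(x)U'(x')\Big(\frac{\varphi(x)}{U'(x)}-\frac{\varphi(x')}{U'(x')}\Big)^2dx\,dx'. \qedhere
\]
\end{proof}

Let $k$ be given by Proposition \ref{design}. For a large parameter $\ell$, put
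\begin{gather*}
\epsilon=e^{-\sqrt\ell},\qquad \epsilon_2=e^{-\ell^2},\qquad \nu=b^2\mu\Big/\!\int_0^bg,\qquad d_2=d_*+\epsilon\Big(\nu d_0-\int_\R k\Big),\\
K_1(x)=\ell^{-1}k(x/\ell),\qquad K_2(x)=\tfrac12d_2\epsilon_2e^{-\epsilon_2|x|},\\
K_*=(1-\epsilon\nu)K_0+\epsilon K_1+K_2.
\end{gather*}
For large $\ell$, the function $K_*/d$ satisfies ${\bf (J)}$. We consider all $K$ such that
\begin{equation}\label{K}
K/d \text{ satisfies }{\bf (J)}\quad\text{and}\quad\|K-K_*\|_1<\epsilon^2,
\end{equation}
and define $\mathcal J$ as the set of the corresponding kernels $J(x)=\ell L\,K(\ell Lx)/d$. It is open and nonempty, and its elements satisfy $\|J-J(-\,\cdot)\|_1=O(\epsilon)$. After multiplying the space variable by $\ell L$, equation \eqref{cau} becomes
\begin{equation}\label{N}
u_t=\cN(u):=K*u-g(u).
\end{equation}
We work with \eqref{N} from now on. Translation by $\xi$ becomes translation by $\ell L\xi$, and $[-1,1]$ becomes $[-\ell L,\ell L]$.

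Equation \eqref{N} is a smooth ordinary differential equation in each of $\X$, $\X_0$ and $L^\infty$. It satisfies the usual comparison principle. Since $K(0)>0$, the difference of two distinct ordered solutions has a positive lower bound on bounded sets at each $t>0$.

The parameter $\kappa$ will be fixed small, and then $\ell$ will be taken large. Constants $C,c>0$ are independent of $\ell$, of $K$ in \eqref{K}, and of $y\in\mathcal D:=p+\mathcal T_{3R}$. The symbol $o(1)$ refers to $\ell\to\infty$, with the same uniformity. Constants implied in $O(\kappa)$ are also independent of $\kappa$. We write $O^*(\epsilon^\alpha)$ for a quantity bounded by $C\ell^C\epsilon^\alpha$. For a smooth function of $y\in\mathcal D$, this notation includes the same bound for its derivatives of each fixed order.

\subsection{Configurations of layers}

For $y\in\mathcal D$ define
\[
(T_i\varphi)(x)=\varphi(s_i(\ell y_i-x)),\qquad e_i=T_iU'>0,\qquad \Psi_y=\sum_iT_iU-\frac{nb}2.
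\]
Thus $\Psi_y\in\X_0$ is a smoothed version of $b\one_{\ell S(y)}$, and $\partial_{y_i}\Psi_y=\ell s_ie_i$. Define also
\[
(\pi_yw)_i=\frac{s_i\langle e_i,w\rangle}{\ell\|U'\|_2^2},\qquad
\Pi_yw=D\Psi_y\,\pi_yw=\sum_i\frac{\langle e_i,w\rangle}{\|U'\|_2^2}\,e_i,\qquad
\tau=\frac{\epsilon b^2}{\ell\|U'\|_2^2},
\]
and
\[
\mathcal L_yw=K*w-g'(\Psi_y)w,\qquad \cA_y=\mathcal L_y-\Pi_y.
\]
Let $\cK=\bigcup_i[\ell y_i-N,\ell y_i+N]$, and let $\cK'$ be its convex hull. We can fix $N$ and $c_1>0$ so that, for large $\ell$,
\begin{equation}\label{cores}
\begin{gathered}
g'(\Psi_y)\ge c_1\text{ in }\R,\qquad \textstyle\sum_ie_i\ge c_1\text{ in }\cK,\\
f_*'(\Psi_y)\le-c_1\text{ outside }\cK,\qquad f'(\Psi_y)\le-c_1\text{ outside }\cK'.
\end{gathered}
\end{equation}

\begin{lemma}\label{res}
The following hold on $\mathcal D$.
\begin{enumerate}
\item[{\rm (1)}] $K_0*\Psi_y-g(\Psi_y)=O^*(\epsilon^2)$ and $\cN(\Psi_y)=O^*(\epsilon)$ in $\X_0$.
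\item[{\rm (2)}] $\pi_yD\Psi_y=I+O^*(\epsilon^2)$ and $\pi_y\mathcal L_y=O^*(\epsilon)$.
\item[{\rm (3)}] $\tau^{-1}\pi_y\cN(\Psi_y)=H(y)+o(1)$ in $C^1(\mathcal D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\ell y_i$ is the layer nearest to $x$. For $j\ne i$, the value $T_jU(x)$ is within $Ce^{-c|x-\ell y_j|}$ of $0$ or $b$, and the limit is $b$ for exactly $n/2$ of these indices. Since $K_0*\Psi_y=\sum_jg(T_jU)-\frac n2g(b)$, it follows that
\[
|\Psi_y-T_iU|+|K_0*\Psi_y-g(T_iU)|\le C\sum_{j\ne i}e^{-c|x-\ell y_j|}
\]
at such $x$. Each derivative in $y$ costs a factor $C\ell$. The layers are at least $\ell$ apart, so the first estimate in (1) follows. Also $\Psi_y=O^*(1)$ in $L^1\cap L^\infty$ and $\|K_2\|\le\epsilon^2$. Hence
\begin{equation}\label{resid}
\cN(\Psi_y)=\epsilon(K_1*\Psi_y-\nu K_0*\Psi_y)+O^*(\epsilon^2),
\end{equation}
which completes (1).

For (2), use $\langle e_i,e_j\rangle=O^*(\epsilon^2)$ for $i\ne j$, together with $K_0*e_i=g'(T_iU)e_i$. The latter gives $\mathcal L_y^*e_i=O^*(\epsilon)$ in $L^2$.

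For (3), note that $K_1=\partial_x[\Theta(x/\ell)]$ and $\partial_x\Psi_y=-\sum_js_je_j$. Therefore
\[
\langle e_i,K_1*\Psi_y\rangle=-\sum_js_j\iint\Theta\Big(y_i-y_j+\frac{s_jx'-s_ix}\ell\Big)U'(x)U'(x')\,dx\,dx'.
\]
This converges in $C^1(\mathcal D)$ to $-b^2\sum_js_j\Theta(y_i-y_j)$. Moreover,
\[
\nu\langle e_i,K_0*\Psi_y\rangle=\nu\int_\R U'g(U)+O^*(\epsilon^2)=b^2\mu+O^*(\epsilon^2).
\]
Now (3) follows from \eqref{resid} and \eqref{H}.
\end{proof}

\begin{lemma}\label{decay}
There are $C_0,\gamma>0$ such that, for large $\ell$ and any continuous path $y(t)$ in $\mathcal D$, the solutions of $w'=\cA_{y(t)}w$ in $\X$ satisfy
\[
\|w(t)\|\le C_0e^{-\gamma(t-t')}\|w(t')\|\qquad\text{for } t\ge t'.
\]
\end{lemma}

\begin{proof}
Let $\cA_y^0$ be obtained from $\cA_y$ by replacing $K$ with $K_0+K_2$. The two operators differ by $O(\epsilon)$ in norm, so by Gronwall's inequality it suffices to treat $\cA_y^0$. This operator is self-adjoint in $L^2$.

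{\bf Step 1.} We show that $\langle\cA_y^0w,w\rangle\le-c\|w\|_2^2$.

Otherwise there is a sequence of triples $(\ell,y,w)$ with $\ell\to\infty$, $\|w\|_2=1$ and $\liminf\langle\cA_y^0w,w\rangle\ge0$. We may assume that $T_i^{-1}w\rightharpoonup\varphi_i$ in $L^2$ for each $i$. Put $\tilde w=w-\sum_iT_i\varphi_i$, so that $T_i^{-1}\tilde w\rightharpoonup0$. Since $\|K_2*\varphi\|_2\to0$ for each fixed $\varphi\in L^2$, we have $\cA_y^0T_i\varphi_i=T_i\cA^\sharp\varphi_i+o(1)$ in $L^2$, where
\[
\cA^\sharp\varphi=K_0*\varphi-g'(U)\varphi-\|U'\|_2^{-2}\langle U',\varphi\rangle U'.
\]
Consequently
\begin{equation}\label{split}
\langle\cA_y^0w,w\rangle=\sum_i\langle\cA^\sharp\varphi_i,\varphi_i\rangle+\langle\cA_y^0\tilde w,\tilde w\rangle+o(1).
\end{equation}
The operator $\varphi\mapsto K_0*(\one_{[-N,N]}\varphi)$ is compact, so $\|K_0*(\one_{\cK}\tilde w)\|_2\to0$. Also $\|K_2*(\one_{\cK'}\tilde w)\|_2\le C\sqrt\ell\,\|K_2\|_2\to0$. Using $\Pi_y\ge0$, the identity $g'=d_0-f_*'=d-f'$ and \eqref{cores}, we obtain
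\[
\langle\cA_y^0\tilde w,\tilde w\rangle\le\int_\R\big[d_0\one_{\R\setminus\cK}+d_*\one_{\R\setminus\cK'}-g'(\Psi_y)\big]\tilde w^2+o(1)\le-c_1\|\tilde w\|_2^2+o(1).
\]
By Lemma \ref{layer}, $\langle\cA^\sharp\varphi,\varphi\rangle<0$ for $\varphi\ne0$. Thus \eqref{split} forces every $\varphi_i$ to vanish and $\|\tilde w\|_2\to0$. This contradicts $\|w\|_2=1$.

{\bf Step 2.} By Step 1, $\|w(t)\|_2$ decays exponentially along any path. Moreover $\|w'+g'(\Psi_y)w\|_\infty\le C\|w\|_2$ and $g'(\Psi_y)\ge c_1$. Integration in $t$ for fixed $x$ gives the decay of $\|w(t)\|_\infty$.
\end{proof}

Lemma \ref{decay}, applied to constant paths, shows that $\cA_y^{-1}=-\int_0^\infty e^{t\cA_y}dt$ is uniformly bounded. Since $\cA_y=O^*(1)$, we get
\[
W_y:=-\cA_y^{-1}\cN(\Psi_y)=O^*(\epsilon)\quad\text{in }\X_0.
\]
By definition $\cN(\Psi_y)+\mathcal L_yW_y=\Pi_yW_y$. Applying $\pi_y$ and Lemma \ref{res} gives
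\begin{equation}\label{piW}
\tau^{-1}\pi_yW_y=H(y)+o(1)\quad\text{in }C^1(\mathcal D).
\end{equation}

For $y=p+q\in\mathcal D$ and $w\in\X$, put
\[
v=W_y+\epsilon^{3/2}w,\qquad \bu(q,w)=\Psi_y+v,\qquad Q_y(v)=f(\Psi_y+v)-f(\Psi_y)-f'(\Psi_y)v.
\]
Then
\begin{equation}\label{Nu}
\cN(\bu(q,w))=\Pi_yv+\epsilon^{3/2}\cA_yw+Q_y(v).
\end{equation}
It follows that $\bu(q(t),w(t))$ solves \eqref{N} whenever
\begin{equation}\label{sys}
\begin{cases}
q'=\pi_yv=:\tau\,[Mq+B_1(q,w)],\\
w'=\cA_yw+B_2(q,w),\qquad B_2:=\epsilon^{-3/2}\,[Q_y(v)-DW_y\,\pi_yv].
\end{cases}
\end{equation}
We impose no orthogonality condition on $w$. A function therefore has many representations $\bu(q,w)$, and any of them may serve as initial value in \eqref{sys}. The system commutes with the maps
\begin{equation}\label{sym}
(q,w)\mapsto(q+L\xi\one,\ w(\cdot-\ell L\xi)),
\end{equation}
which translate $\bu$ by $\ell L\xi$.

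The space $\X$ is a Banach algebra, and $Q_y(v)=v^2\int_0^1(1-t)f''(\Psi_y+tv)\,dt$. So on $\mathcal T_{3R}\times\{\|w\|\le C_0+2\}$, Proposition \ref{design}(1) and \eqref{piW} give
\begin{equation}\label{B}
B_1=\kappa G+o(1)\text{ in }C^1,\qquad D_wB_1=O(\epsilon^{1/2}),\qquad B_2=O^*(\epsilon^{1/2}).
\end{equation}
The last estimate includes derivatives in $w$. We take $\ell$ so large that the $o(1)$ term is at most $\kappa^2$.

\section{On the invariant manifold}

Choose a smooth function $\varrho$ with bounded derivatives such that $|\varrho|<3R/2$ and $\varrho(x)=x$ on $[-R,R]$. In $B_1$, $B_2$ and $\cA_{p+q}$, but not in $Mq$, replace $q$ by $(q_1+\varrho(q_i-q_1))_{i}\in\mathcal T_{3R}$. The resulting \emph{modified system} is defined for all $q$, agrees with \eqref{sys} for $q\in\mathcal T_R$, and commutes with \eqref{sym}. If $\|w(0)\|\le1$, its solution exists for all $t\ge0$, because Lemma \ref{decay} and \eqref{B} give
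\begin{equation}\label{w}
\|w(t)\|\le C_0e^{-\gamma t}\|w(0)\|+O^*(\epsilon^{1/2}).
\end{equation}
For $\bx=(q,w)$ we use the norm $\|\bx\|=\max\{|\sigma|,|(\xi,z)|,|r|,\|w\|\}$. Let $\mathcal F$ be the time-$T$ map of the modified system, where $T=1/\tau$. Write $\mathcal F=\mathcal M+\cR$ with $\mathcal M(q,w)=(e^Mq,0)$.

\begin{lemma}\label{map}
On $\{\|w\|\le1\}$ we have $\|\cR\|_{C^1}=O(\kappa)$, the derivative $D\cR$ is Lipschitz continuous, and the $w$-component of $\cR$ is $o(1)$.
\end{lemma}

\begin{proof}
The bounds on $\cR$ itself follow from \eqref{B} and \eqref{w}. For fixed $\ell$ the vector field has bounded first and second derivatives, so $D\cR$ is Lipschitz. Let $(\hat q,\hat w)$ solve the linearized system with initial norm at most $1$, and put $\hat Q(t)=1+\max_{[0,t]}|\hat q|$. By \eqref{B} and \eqref{w},
\[
\|\hat w'-\cA\hat w\|\le C\ell^C(e^{-\gamma t}+\epsilon^{1/2})\,|\hat q|+o(1)\|\hat w\|.
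\]
Lemma \ref{decay} and Gronwall's inequality give $\|\hat w(t)\|\le C\ell^C(e^{-\gamma t/2}+\epsilon^{1/2})\hat Q(t)$. Since $D_wB_1=O(\epsilon^{1/2})$, it follows that $|\hat q'-\tau M\hat q|\le\tau\,O(\kappa)\hat Q(t)$. Hence $\hat Q(T)$ is bounded independently of $\kappa$ and $\ell$. Therefore $\hat q(T)=e^M\hat q(0)+O(\kappa)$ and $\hat w(T)=o(1)$.
\end{proof}

\begin{lemma}\label{cm}
For small $\kappa$ and large $\ell$ there is a graph
\[
\mathcal C=\{(\sigma,r,w)=\mathfrak h(\xi,z):(\xi,z)\in\R^{1+m}\},\qquad \|\mathfrak h\|_{C^1}=O(\kappa),
\]
on which $w\in\X_0$, with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $\mathcal C$ is invariant under the modified system and under \eqref{sym}.
\item[{\rm (2)}] Every solution with $\|w(0)\|\le1$ and with $\sigma(t)$ bounded for $t\ge0$ converges exponentially to a solution on $\mathcal C$.
\item[{\rm (3)}] For each $(q,w)\in\mathcal C$ there is a continuous map $\Xi:\X\to E\oplus\R s$ with $\|\Xi(\hat w)\|\le\|\hat w\|$ such that, for small $\hat w$, the solution starting from $(q+\Xi(\hat w),w+\hat w)$ converges exponentially to the one starting from $(q,w)$.
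\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\cR$ to all $w$ by composing it with the radial retraction onto the unit ball. Its Lipschitz constant is still $O(\kappa)$. The map $\mathcal M$ multiplies $\sigma$ by $e^{n-\eta}$, fixes $(\xi,z)$, and has norm at most $e^{-\eta}$ on the components $(r,w)$. Put $\Lambda=e^{\eta/3}$.

(1) Consider two-sided sequences with the norm $\sup_j\Lambda^{-|j|}\|\bx_j\|$. For $\mathbf g$ in this space, the equation $\bx_{j+1}=\mathcal M\bx_j+\mathbf g_j$ has a unique solution $\mathcal G\mathbf g$ in the space whose $(\xi,z)$-component vanishes at $j=0$. It is found by summing the $\sigma$-component from $+\infty$, the $(\xi,z)$-component from $0$, and the rest from $-\infty$. The operator $\mathcal G$ is bounded by a constant depending only on $\eta$, and the same is true with $\Lambda^2$ in place of $\Lambda$.

The orbits of $\mathcal F$ in this space are the solutions of
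\[
(\bx_j)=(\xi,z)+\mathcal G\big(\cR(\bx_j)\big),\qquad (\xi,z)\in\R^{1+m}.
\]
For small $\kappa$ the right side is a contraction. Its fixed point is Lipschitz in $(\xi,z)$ and has $w_j\in\X_0$, $w_j=o(1)$. Let $\mathfrak h(\xi,z)$ be the $(\sigma,r,w)$-component of $\bx_0$. The summation formulas show that $\mathfrak h$ and its Lipschitz constant are $O(\kappa)$. If $(\xi,z)$ changes by an amount $\alpha$, the error made in linearizing $\cR(\bx_j)$ is at most a constant times $\alpha^2\Lambda^{2|j|}$. Hence, in the norm with $\Lambda^2$, the fixed point is differentiable with Lipschitz derivative. So $\mathfrak h$ is $C^1$.

Each of these orbits comes from an entire solution of the modified system, along which $w=o(1)$ by \eqref{w}. Time shifts and the maps \eqref{sym} produce orbits with the same growth bound. This proves the invariance.

(2) Put $\bx_j=\bx(jT)$ for $j\ge0$ and $\bx_j=\bx(0)$ for $j<0$. This sequence grows at most linearly. The sequence $\bx_j+\Delta_j$ is an orbit if
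\begin{equation}\label{Delta}
\Delta_{j+1}-\mathcal M\Delta_j=\cR(\bx_j+\Delta_j)-\cR(\bx_j)+[\mathcal F(\bx_j)-\bx_{j+1}].
\end{equation}
The bracket is zero for $j\ge0$ and constant for $j<0$. In the norm $\sup_j\Lambda^j\|\Delta_j\|$, the left side is inverted by summing the $(\sigma,\xi,z)$-components from $+\infty$ and the others from $-\infty$. The contraction principle gives a solution. The resulting orbit lies in the space used in (1), hence on $\mathcal C$. Lipschitz dependence on the initial value extends the convergence from the times $jT$ to all times.

(3) Let $(\bx_j)_{j\ge0}$ be the orbit of $(q,w)$. Solve \eqref{Delta} for $j\ge0$ in the same norm, now prescribing the $(r,w)$-component of $\Delta_0$ to be $(0,\hat w)$. The solution depends continuously on $\hat w$ and has norm at most $2\|\hat w\|$. The $(\sigma,\xi,z)$-component $\Xi(\hat w)$ of $\Delta_0$ is therefore $O(\kappa)\|\hat w\|$.
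\end{proof}

\begin{proposition}\label{real}
For small $\kappa$ and large $\ell$, equation \eqref{cau} realizes $(Y,V)$ with accuracy $\varepsilon_0$ for every $J\in\mathcal J$.
\end{proposition}

\begin{proof}
The points of $\mathcal C$ with $z\in\overline\Omega$ have $|\sigma|,|r|<\sigma_0$, so there the modified system is \eqref{sys}. Let $\Phi(z)$ be the value of $\bu$ at the point of $\mathcal C$ over $(0,z)$. By invariance under \eqref{sym}, the value over $(\xi,z)$ is $\Phi(z)(\cdot-\ell L\xi)$, and the flow on $\mathcal C$ has the form \eqref{ode} with $\delta=\tau\kappa$. Here $(\tilde V,\tilde Y)$ is the $(\xi,z)$-component of $B_1/\kappa$. By \eqref{G}, \eqref{B} and Lemma \ref{cm}, it equals $(V,Y)+O(\kappa)$ in $C^1(\overline\Omega)$. Also $\max\Phi(z)=b+o(1)>\theta$.

Suppose that $\bu(q,w)=\bu(\tilde q,\tilde w)$ for two such points of $\mathcal C$. Then $\|\Psi_y-\Psi_{\tilde y}\|_\infty=O^*(\epsilon)$. Comparing the $n$ points where these functions equal $b/2$, we find $|q-\tilde q|=O^*(\epsilon)$. On $\mathcal C$ we have $\|w-\tilde w\|\le C|q-\tilde q|$. Lemma \ref{res}(2) therefore gives
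\[
0=\pi_y[\bu(\tilde q,\tilde w)-\bu(q,w)]=\tilde q-q+o(1)|\tilde q-q|.
\]
So the two points coincide. The same computation on tangent vectors shows that the parametrization is an immersion.
\end{proof}

\section{Propagation dynamics of \eqref{cau}}

\subsection{A criterion for spreading and vanishing}

\begin{lemma}\label{exit}
Let $u_0=\bu(q,w)\ge0$, where $z\in\overline\Omega$, $|r|\le\sigma_0$ and $\|w\|\le C_0+2$. For small $\kappa$ and large $\ell$, the solution of \eqref{N} spreads if $\sigma=\sigma_0$ and vanishes if $\sigma=-\sigma_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We construct strict stationary barriers.

Let $\sigma=\pm\sigma_0$. Then
\[
\pm s_iH_i(y)\ge(n-2\eta)\sigma_0-O(\kappa)\ge\tfrac32\sigma_0\quad\text{for all } i.
\]
By \eqref{piW} and \eqref{Nu},
\begin{equation}\label{push}
\pm\cN(\Psi_y+W_y)\ge c\epsilon\sum_ie_i-O^*(\epsilon^2).
\end{equation}
Let $\chi_1(x)=(1-\operatorname{dist}(x,\cK')/\ell)_+$ and $Z=1+C_1\chi_1$. We have $K*1=d$ and $K*\chi_1=d_0\chi_1+o(1)$ uniformly. Hence
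\[
K*Z-g'(\Psi_y)Z=f'(\Psi_y)+C_1\chi_1f_*'(\Psi_y)+o(1).
\]
By \eqref{cores}, for a large fixed $C_1$ this is at most $-c_1/2$ outside $\cK$, and it is bounded in $\cK$. Put $\rho=\epsilon^{5/4}$ and $\phi=\Psi_y+W_y\mp\rho Z$. Then
\[
\pm\cN(\phi)=\pm\cN(\Psi_y+W_y)-\rho\,[K*Z-g'(\Psi_y)Z]+o(\rho)\ge c_1\rho/4\quad\text{in }\R.
\]
In $\cK$ we have used \eqref{push} and $\epsilon\gg\rho$. Since $\rho\gg\epsilon^{3/2}$, we also have $\pm(u_0-\phi)\ge0$.

{\bf Step 2.} We slide the barriers.

Let $\tilde u$ be the solution with initial value $\phi$. By Step 1, $\pm(\tilde u(t_0,\cdot)-\phi)$ has a positive lower bound for some small $t_0>0$. As $\phi$ is uniformly continuous, there is $x_0>0$ such that $\pm(\tilde u(t_0,\cdot)-\phi(\cdot-x'))\ge0$ for $|x'|\le x_0$. Comparison and translation invariance give, by induction,
\[
\pm u(jt_0,x)\ge\pm\tilde u(jt_0,x)\ge\pm\phi(x-x')\qquad\text{for } |x'|\le jx_0,\ j\ge1.
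\]

If $\sigma=-\sigma_0$, then $\phi(\pm\infty)=\rho<\theta$. Thus $\|u(jt_0,\cdot)\|_\infty<\theta$ for large $j$, and $u$ vanishes.

If $\sigma=\sigma_0$, then $\phi(x_1)=\theta'>\theta$ for some $x_1$. Thus $u(jt_0,x)\ge\theta'$ for $|x-x_1|\le jx_0$. As $N'\to\infty$, the solution with initial value $\theta'\one_{[-N',N']}$ converges locally uniformly to the solution of $\bar u'=f(\bar u)$, $\bar u(0)=\theta'$, which tends to $1$. Hence $\liminf_{t\to\infty}u\ge1$ uniformly for $|x|\le x_0t/(2t_0)$. The bound $\limsup u\le1$ follows by comparison with a spatially constant solution.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Define
\[
\mathcal B=\{(q,w):z\in\Omega,\ |\sigma|<\sigma_0,\ |r|<\sigma_0,\ \|w\|<1\},\qquad \mathcal O=\bu(\mathcal B).
\]
The set $\mathcal O$ is a union of open balls of $\X$.

{\bf Step 1.} We prove (1).

Let $u_0=\bu(q,w)\ge0$ with $(q,w)\in\mathcal B$, and solve the modified system. We have
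\[
\sigma'=\tau[(n-\eta)\sigma+O(\kappa)],\qquad r'=\tau[-\eta r+O(\kappa)].
\]
For small $\kappa$, the inequality $|r|<\sigma_0$ persists. Moreover, once $|\sigma|\ge\sigma_0/4$, the quantity $|\sigma|$ increases to infinity. While $|\sigma|\le\sigma_0$, the choice of $\sigma_0$ and \eqref{B} show that $\operatorname{dist}(z,\partial\Omega)$ increases whenever it is small. During that time $z$ stays in a compact subset of $\Omega$, $q\in\mathcal T_R$, and $u(t,\cdot)=\bu(q(t),w(t))$.

If $\sigma(t)\to\pm\infty$, we apply Lemma \ref{exit} at the time when $\sigma=\pm\sigma_0$ and obtain spreading or vanishing, respectively. Both cases are open conditions on $(q,w)$, and hence on $u_0$. Otherwise $|\sigma|<\sigma_0/4$ for all $t\ge0$, and Lemma \ref{cm}(2) gives \eqref{trans}. A transition solution neither vanishes nor spreads, since its $L^2$ norm is bounded and its supremum exceeds $\theta$ for large $t$.

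{\bf Step 2.} We prove (2).

Let $\bx=(q,w)\in\mathcal B$ be the state of the transition solution at time $T$; then $w=o(1)$. Since $C_c(\R)$ is dense in $\X_0$, there is a linear map $\mathsf D:\R^n\to C_c(\R)$ with
\begin{equation}\label{D}
\|\mathsf D-D_q\bu(q,w)\|\le\epsilon^{3/2}/4.
\end{equation}
For small $\alpha>0$ we can then write
\[
u(T,\cdot)\pm\alpha\mathsf Ds=\bu(\bx^\pm),\qquad \bx^\pm=(q\pm\alpha s,\ w+\hat w^\pm),\qquad \|\hat w^\pm\|\le\alpha.
\]
These functions are nonnegative, and $\bx^\pm\in\mathcal B$. The $\sigma$-component of $\bx^\pm-\bx$ equals $\pm\|\bx^\pm-\bx\|$. By Lemma \ref{map}, the map $\mathcal F$ preserves this property and multiplies the distance by at least $e^{n-\eta}-O(\kappa)>1$. As $\sigma$ is bounded along the orbit of $\bx$, it tends to $\pm\infty$ along the orbit of $\bx^\pm$. So the solution from $\bu(\bx^+)$ spreads and the one from $\bu(\bx^-)$ vanishes.

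If $v_0\ge u_0$ and $v_0\ne u_0$, strict comparison shows that the solution from $v_0$ lies above $\bu(\bx^+)$ at time $T$ for small $\alpha$, because $\mathsf Ds$ has compact support. Hence it spreads. The case $v_0\le u_0$ follows in the same way from $\bx^-$.

{\bf Step 3.} We prove (3).

The given solution of \eqref{ode} yields a bounded entire solution of \eqref{N}. Since $f>0$ on $(-\infty,0)$, comparison with spatially constant solutions started at times tending to $-\infty$ shows that it is nonnegative. It is not zero, so it is positive. Let $u^0=\bu(q,w)$, with $(q,w)\in\mathcal C$, be its value at $t=0$, and choose $\mathsf D$ as in \eqref{D}.

For small $\alpha>0$, choose $\chi_0\in C_c(\R)$ with $0\le\chi_0\le1$, equal to $1$ on the supports of all functions $\mathsf D\hat q$, and with $\|(1-\chi_0)u^0\|\le\alpha\epsilon^{3/2}/4$. For $\hat q\in E\oplus\R s$ with $\|\hat q\|\le\alpha$, the function
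\[
u_0=\chi_0u^0+\mathsf D\hat q
\]
is continuous, nonnegative and compactly supported. It equals $\bu(q+\hat q,w+\hat w(\hat q))$, where $\hat w$ is continuous and $\|\hat w(\hat q)\|\le\alpha$. By Brouwer's theorem, $\hat q=\Xi(\hat w(\hat q))$ for some such $\hat q$. By Lemma \ref{cm}(3), the corresponding solution of the modified system converges exponentially to the given one. It starts in $\mathcal B$ and has bounded $\sigma$, so by Step 1 it solves \eqref{sys} for all $t\ge0$. This proves \eqref{trans}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}

In view of Proposition \ref{real}, only the assertion about $\lambda^*$ remains. We show that a plateau of height close to the unstable zero $a$ of $f_*$ breaks up into the patches encoded in Proposition \ref{design}(2).

Let $\beta=f_*'(a)>0$, and let $\Upsilon:\R\to(0,b)$ be the inverse of the diffeomorphism
\[
u\mapsto(u-a)\exp\int_a^u\Big(\frac\beta{f_*(v)}-\frac1{v-a}\Big)dv.
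\]
Then $\Upsilon(0)=a$, $\Upsilon'(0)=1$ and $\beta\varphi\Upsilon'(\varphi)=f_*(\Upsilon(\varphi))$. Differentiating the last identity gives
\begin{equation}\label{Ups}
|\Upsilon''(\varphi)|\le\frac{C\,\Upsilon'(\varphi)}{1+|\varphi|},\qquad\text{and hence}\qquad \frac1{\Upsilon'(\varphi)}\le(1+|\varphi|)^C.
\end{equation}
For $|\sigma|\le\sigma_0/2$ put
\[
\zeta=\frac a\beta h_\sigma,\qquad \alpha=\frac a\beta\big[\nu d_0-2L-\eta_1(2-\sigma)\big],\qquad \lambda(\sigma)=\Upsilon(\epsilon\alpha).
\]
Note that $\beta(\zeta-\alpha)=a(h-\nu d_0)$.

\begin{lemma}\label{gen}
Let $u$ solve \eqref{N} with $u_0=\lambda(\sigma)\one_{[-\ell L,\ell L]}$. For large $\ell$ there is a time at which $u=\bu(q,w)$ with $\|w\|<1$ and $q=\iota z^0+\sigma s+o(1)$. This holds uniformly for $|\sigma|\le\sigma_0/2$.
\end{lemma}

\begin{proof}
Write $y=y^0+\sigma s$.

{\bf Step 1.} We freeze the long-range terms.

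We have $0\le u\le1$ and $\|u(t,\cdot)\|_1\le C\ell e^{Ct}$, so $K_2*u\le\epsilon^2$ for $t\le\ell$. For such $t$, the function $u$ solves
\begin{equation}\label{frozen}
u_t=(1-\epsilon\nu)(K_0*u-d_0u)+f_*(u)-\epsilon\nu d_0u+I(t,x),
\end{equation}
where $I=\epsilon K_1*u+O(\epsilon^2)$. We regard $I$ as a given function. Equation \eqref{frozen} has a comparison principle, with the following local form. Suppose that a bounded subsolution lies initially below a bounded supersolution on an interval or a half-line. Then, on that set, it exceeds the supersolution at time $t$ by at most $Ce^{Ct-\mathrm{dist}/2}$, where $\mathrm{dist}$ is the distance to the endpoints. This follows by comparing the difference with sums of functions $Ce^{Ct\pm(x-x_0)/2}$.

The constant $\ell^{-2}$ is a supersolution. For $t\le\frac2\beta\log\ell$, the functions $a\pm C\epsilon e^{Ct}$ are super- and subsolutions. Therefore
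\begin{equation}\label{crude}
|u-a\one_{[-\ell L,\ell L]}|\le\ell^{-2}+Ce^{Ct-||x|-\ell L|/2}.
\end{equation}
This holds for all $x$ when $t\le\frac2\beta\log\ell$, and for $|x|>\ell L$ when $t\le\ell$. The left side is also at most $1$. For $t\le\frac2\beta\log\ell$ we deduce that $|K_1*u-ah(x/\ell)|\le C(1+t)/\ell$. For larger $t$ we have $e^{\beta t/2}\ge\ell$. Hence
\begin{equation}\label{I}
|I(t,x)-\epsilon ah(x/\ell)|\le C\epsilon e^{\beta t/2}/\ell\qquad\text{for } 0\le t\le\ell.
\end{equation}
For $t=O(\sqrt\ell)$, \eqref{crude} also gives $\frac{d}{dt}\int u=\int f(u)\le C|\{u>\theta\}|\le C\ell$. Thus
\begin{equation}\label{L1}
\|u(t,\cdot)\|_1\le C\ell^{3/2}\qquad\text{for } t=O(\sqrt\ell).
\end{equation}

{\bf Step 2.} We show that layers of bounded width form.

Let $\omega(t)=\epsilon e^{\beta t}/\ell$. Define $t_1=O(\sqrt\ell)$ by $\omega(t_1)=c_2$, where $c_2>0$ is a small constant. The function $\Sigma(t)=e^{-\beta t/2}+\ell^{-1}+\omega(t)$ has bounded integral over $[0,t_1]$. For $t\le t_1$ put
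\[
\varphi^\pm(t,x)=\epsilon\alpha+\epsilon(e^{\beta t}-1)\zeta(x/\ell)\pm C_2\,\omega(t)\int_0^t\Sigma.
\]
For $\ell\ge C_2$ we have $|\varphi^\pm|\le C\ell\omega$, $|\varphi_x^\pm|\le C\omega$ and $|\varphi_{xx}^\pm|\le C\omega/\ell$, with $C$ independent of $C_2$. Let $u^\pm=\Upsilon(\varphi^\pm)$. By \eqref{Ups},
\[
|u^\pm_{xx}(t,x+x')|\le C(\omega/\ell+\omega^2)\,\Upsilon'(\varphi^\pm(t,x))\,e^{C\omega|x'|}.
\]
Fix $c_2$ so that the last exponent is at most $|x'|/2$. As $K_0$ is even, Taylor's formula gives $|K_0*u^\pm-d_0u^\pm|\le C\omega\Sigma\,\Upsilon'(\varphi^\pm)$.

Insert $u^\pm$ in \eqref{frozen}. The left side minus the right side, divided by $\Upsilon'(\varphi^\pm)$, equals
\[
\pm C_2\omega\Sigma+O(\omega\Sigma)+\Big[\epsilon a\big(h(x/\ell)-\nu d_0\big)-\frac{I-\epsilon\nu d_0u^\pm}{\Upsilon'(\varphi^\pm)}\Big].
\]
If $\epsilon e^{\beta t}\le1/\ell$, then $\varphi^\pm=O(1/\ell)$, and \eqref{I} shows that the bracket is $O(\epsilon e^{\beta t/2}/\ell)$. If $\epsilon e^{\beta t}>1/\ell$, then by \eqref{Ups} the bracket has modulus at most $C\epsilon\ell^C\le\epsilon e^{\beta t/2}/\ell$. In both cases it is $O(\omega\Sigma)$. So for a large fixed $C_2$, the function $u^+$ is a supersolution and $u^-$ is a subsolution.

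Both start from the constant $\lambda(\sigma)$. Hence $u\le u^+$ in $\R$, and $u\ge u^--o(1)$ on $\ell S(y)$ by the local comparison principle. At $t=t_1$ we have $\varphi^\pm=c_2\ell\zeta(x/\ell)+O(1)$. By Proposition \ref{design}(2), this is large and positive inside $\ell S(y)$, and large and negative outside it, except within bounded distance of the points $\ell y_i$. Also $0\le u\le b$. Thus for each $\rho_1>0$ there is $\vartheta_1$ such that, for large $\ell$,
\begin{equation}\label{t1}
\Psi_{y-\vartheta_1s/\ell}-\rho_1\le u(t_1,\cdot)\le\Psi_{y+\vartheta_1s/\ell}+\rho_1.
\end{equation}

{\bf Step 3.} We improve \eqref{t1}.

Take $\rho_1$ so small that $f_*'$ varies by at most $c_1/4$ on subintervals of $[-1,2]$ of length $\rho_1$. Put
\[
\rho(t)=\rho_1e^{-c_1(t-t_1)/4},\qquad \vartheta(t)=\vartheta_1+C_3\int_{t_1}^t\rho,\qquad \Psi^\pm=\Psi_{y\pm\vartheta(t)s/\ell}.
\]
Insert $\Psi^\pm\pm\rho$ in \eqref{frozen}. By Lemma \ref{res}(1), the left side minus the right side, multiplied by $\pm1$, equals
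\[
C_3\rho\sum_ie_i-\frac{c_1}4\rho\mp\big[f_*(\Psi^\pm\pm\rho)-f_*(\Psi^\pm)\big]+O(\epsilon),
\]
where the $e_i$ belong to the shifted configuration. By \eqref{cores}, for a large fixed $C_3$ this is positive as long as $\rho\ge\ell^{-3}$. Define $t_2=O(\sqrt\ell)$ by $\rho(t_2)=\ell^{-2}$, and let $\vartheta_2=\vartheta(\infty)$. Then
\begin{equation}\label{t2}
\Psi_{y-\vartheta_2s/\ell}-\ell^{-2}\le u(t_2+t,\cdot)\le\Psi_{y+\vartheta_2s/\ell}+\ell^{-2}\qquad\text{for } 0\le t\le c\log\ell.
\end{equation}

{\bf Step 4.} We show that, for each $\rho_0>0$ and all large $\ell$, there are a time and a configuration $\tilde y$ with $\max_i|\tilde y_i-y_i|\le\vartheta_2/\ell$ such that $\|u-\Psi_{\tilde y}\|<\rho_0$.

Suppose that this fails along a sequence of triples $(\ell,K,\sigma)$ with $\ell\to\infty$. Since $g'\ge c$ on $[0,1]$, equation \eqref{N} gives
\[
\|u(t,\cdot+x')-u(t,\cdot)\|_\infty\le e^{-ct}+C\|K(\cdot+x')-K\|_1\le e^{-ct}+C|x'|+C\epsilon^2.
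\]
Also $u_t$ is bounded. So along a subsequence, $u(t_2+t,\ell y_i-s_ix)$ converges locally uniformly to a function $u^i(t,x)$, for each $i$. This limit is uniformly Lipschitz and solves $u_t^i=K_0*u^i-g(u^i)$. By \eqref{t2},
\[
U(x-\vartheta_2)\le u^i(t,x)\le U(x+\vartheta_2).
\]
Hence the functions $\varphi=u^i(t,\cdot)-U$, $t\ge0$, form a precompact set in $\X$. The energy
\[
-\frac12\langle K_0*\varphi,\varphi\rangle+\int_\R\int_0^{\varphi(x)}[g(U(x)+v)-g(U(x))]\,dv\,dx
\]
is bounded, and its time derivative is $-\|u_t^i\|_2^2$. Summing over $i$, we find times tending to infinity along which every $u^i$ converges to a stationary solution. By Lemma \ref{layer}, these limits are translates of $U$ by at most $\vartheta_2$. Let $\tilde y$ be the configuration given by these translations.

At distance more than $N'$ from the points $\ell y_i$, estimates \eqref{t2} and \eqref{L1} bound the $L^2$ and $L^\infty$ norms of $u(t_2+t,\cdot)-\Psi_{\tilde y}$ by $Ce^{-cN'}+o(1)$. Fix $N'$ large. Then choose one of the above times $t$ so large that, within distance $N'$ of the layers, the difference has norm less than $\rho_0/2$ for all large $\ell$ in the subsequence. This is a contradiction.

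{\bf Step 5.} We complete the proof.

Restart the clock at the time found in Step 4. Solve \eqref{sys} with $q(0)=\tilde y-p$, and with $w(0)$ chosen so that $\bu(q(0),w(0))=u$. The function $\tilde w=\epsilon^{3/2}w$ has $\|\tilde w(0)\|\le2\rho_0$. As long as $\|\tilde w\|\le1$ and $q\in\mathcal T_{3R}$,
\[
\|\tilde w'-\cA_{p+q}\tilde w\|\le C\|\tilde w\|^2+O^*(\epsilon^2),\qquad |q'|\le C\|\tilde w\|/\ell+O^*(\epsilon).
\]
For a small fixed $\rho_0$, Lemma \ref{decay} gives $\|\tilde w(t)\|\le C\rho_0e^{-\gamma t/2}+O^*(\epsilon^2)$ on $[0,\ell]$, and then $|q(t)-q(0)|=o(1)$ there. At $t=\ell$ we have $\|w\|<1$, as required.
\end{proof}

We can now finish the proof of Theorem \ref{th1}. By Lemma \ref{gen}, the solution enters $\mathcal O$ for every $\lambda\in[\lambda(-\sigma_0/2),\lambda(\sigma_0/2)]$. At the two endpoints it does so with $\sigma<-\sigma_0/4$ and $\sigma>\sigma_0/4$, respectively. By Step 1 of Section 5.2, it vanishes at the left endpoint and spreads at the right one. By Theorem \ref{th2}(1) and continuous dependence, both outcomes are open conditions on $\lambda$ in this interval. Hence some $\lambda^*$ in the interval gives a transition solution. Theorem \ref{th2}(2), applied at a time when this solution lies in $\mathcal O$, gives vanishing for all $\lambda<\lambda^*$ and spreading for all $\lambda>\lambda^*$. \hfill$\Box$

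\subsection{Proof of Theorem \ref{th3}}

Let $Y$ be a smooth inward pointing vector field on a ball in $\R^3$ that contains a suspended Smale horseshoe. Thus there are two disjoint local sections $\Sigma_+$ and $\Sigma_-$, and a hyperbolic invariant set of the return map, on which the itineraries give a conjugacy with the full shift on $\{+,-\}^{\mathbb Z}$. Choose $V$ supported in thin flow boxes following $\Sigma_\pm$, so that its integral from a point of the horseshoe in $\Sigma_\pm$ to the next return is $\pm2$.

Apply Theorems \ref{th1} and \ref{th2} with small $\varepsilon_0$. By structural stability \cite{KH}, $\tilde Y$ has a horseshoe with the same coding. For \eqref{ode}, its return times lie between two positive constants, the larger of which we call $T_1$. During a return from $\Sigma_\pm$, the quantity $\pm\xi$ increases by at least $1$ and by a bounded amount. Put $c_0=1/(2T_1)$.

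For an itinerary $\mathbf a$, let $t_j(\mathbf a)$ be the time of the $j$-th return. Take $\xi(0)=x_*(0)$ and put $\Delta_j(\mathbf a)=\xi(t_j)-x_*(t_j)$. If two itineraries agree at the places $0,\dots,j-1$, their $i$-th return points are within $Ce^{-c\min\{i,j-i\}}$ of each other. The return time and the increment of $\xi$ are $C^1$ functions of the return point. Hence the two values of $\Delta_j$ differ by at most a constant $C_4$ independent of $j$.

Define $\mathbf a$ inductively, with $a_i=+$ for $i<0$. Given $a_i$ for $i<j$, let $\mathbf a^j$ be their continuation by the symbol $+$. Take $a_j=-$ if $\Delta_j(\mathbf a^j)>0$, and $a_j=+$ otherwise. If $\Delta_j(\mathbf a)>C_4$, then $a_j=-$, and so $\Delta_{j+1}(\mathbf a)\le\Delta_j(\mathbf a)-1/2$. The symmetric statement holds if $\Delta_j(\mathbf a)<-C_4$. Since the increments are bounded, so is $\Delta_j(\mathbf a)$. Hence $\xi(t)-x_*(t)$ is bounded for $t\ge0$.

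Theorem \ref{th2}(3) provides a continuous, compactly supported $u_0\ge0$ for which \eqref{trans} holds with this orbit. The set $\Phi(\overline\Omega)$ is compact in $C_0(\R)$, and each of its elements has maximum greater than $\theta$. So for large $t$ the set $\{x:u(t,x)\ge\theta\}$ is nonempty and lies within bounded distance of $\xi(t)$, and therefore of $x_*(t)$. \hfill$\Box$

\end{document}
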